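\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\lhs}{\lambda_{hs}}
\newcommand{\Trh}{T_\text{rh}}
\newcommand{\Tmax}{T_\text{max}}
\newcommand{\xrh}{x_\text{rh}}
\newcommand{\Neq}{N_\text{eq}}
\newcommand{\Nobs}{N_\text{obs}}
\newcommand{\sv}{\langle\sigma v\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\numberwithin{equation}{section}

\title{Exact Results on the WIMP--FIMP Transition\\with Low Reheating Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The freeze-out (WIMP) and freeze-in (FIMP) solutions for the dark matter (DM) abundance can merge if the reheating temperature is low. This has been seen in numerical scans and estimated assuming sudden decoupling. Here we derive it from the Boltzmann equation for the number density, with no approximation in the coupling and for any temperature dependence of the cross section. We prove that the abundance has a single, nondegenerate maximum as a function of the coupling whenever the comoving equilibrium number has a single peak in time. The maximum is reached exactly when half of the relic particles have a surviving birth partner. For any expansion history, a ratio of two integrals fixes its height within a factor of two, and this factor is optimal. For singlet-scalar DM and a bath temperature $T\propto a^{-\alpha}$, dilution joins the two solutions only if $\alpha<3/4$, although a finite maximal temperature always does. We bracket the mass at which they join to about $6\%$ for a quadratic inflaton potential, and $3\%$ for a quartic potential with scalar decays.
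\end{abstract}

\section{Introduction}
The abundance of dark matter (DM) is measured at the percent level~\cite{Planck}, but its origin is unknown. A weakly interacting massive particle (WIMP) equilibrates with the standard model (SM) plasma and then freezes out, so that its abundance falls as the coupling grows~\cite{LW,GG}. A feebly interacting massive particle (FIMP) never equilibrates, and its abundance rises with the coupling~\cite{McD,Hall}. In the standard cosmology, the couplings required by the two mechanisms are typically ten orders of magnitude apart.

This gap depends on the cosmological history. If DM is produced before reheating ends, entropy injection dilutes it and the two couplings approach each other~\cite{GKR}. Silva-Malpartida, Bernal, Jones-P\'erez and Lineros~\cite{SBJL} studied this numerically in the singlet scalar DM (SSDM) model. They found a smooth WIMP--FIMP transition for a quadratic inflaton potential and for a quartic one with scalar decays, but none for a quartic one with fermionic decays. Related transitions occur with early matter domination~\cite{SBJL2} and in freeze-in at stronger coupling~\cite{CCL}.

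Analytical work has treated the regimes separately. Ref.~\cite{BDL} obtained a critical DM mass by maximizing the equilibrium abundance at a sudden freeze-out. Refs.~\cite{HMO,Deka} added an intermediate regime of ultra-relativistic freeze-out, with borders set by comparing the interaction and Hubble rates. Most recently, Ref.~\cite{CJS} found numerically, in a vector-mediator model, that the abundance peaks as a function of the coupling and that this implies a minimal reheating temperature. Near such a peak neither the freeze-in nor the freeze-out approximation applies, and one resorts to numerical integration~\cite{BBGPR}. To our knowledge, it has not been shown that the peak is unique, nor has its height been bounded on both sides.

In this paper we settle both questions. We also obtain an exact criterion separating FIMPs from WIMPs, a sharp lower bound on the ratio of their couplings, and the condition on reheating under which they merge. Some of the tools are known. The linearization of the Boltzmann equation was used for a WKB analysis of freeze-out in Ref.~\cite{MPU}; see also Ref.~\cite{BS}. The linear equation is that of a Krein string, and our spectral sum and integral estimates adapt classical methods for strings~\cite{KK}. The uniqueness of the peak needs a separate argument, given in Section~\ref{sec:number}.

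Section~\ref{sec:setup} describes the particle model and the background. Section~\ref{sec:DM} derives the general results and applies them to the SSDM, and Section~\ref{sec:concl} concludes. No differential equation is solved numerically: the computed constants come from the elementary expressions in Appendix~\ref{app}.

\section{Setup}\label{sec:setup}
We first specify the interaction, and then establish the property of reheating on which the uniqueness of the transition rests.

\subsection{Singlet Scalar Dark Matter}
The SSDM~\cite{SZ,McD2,BPV} contains a real $\mathbb Z_2$-odd scalar $s$ of mass $m_s$, coupled to the Higgs doublet $\Phi$ through $V\supset\lhs|\Phi|^2s^2$. When $m_s$ is well above the electroweak scale, $ss$ annihilates into each of the four real components of $\Phi$ with amplitude $2\lhs$. Hence $\sigma v=\lhs^2/(4\pi E_1E_2)$, and with Maxwell--Boltzmann statistics
\begin{equation}\label{eq:sv}
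 n_\text{eq}=\frac{m_s^3}{2\pi^2}\frac{K_2(x)}{x}\,,\qquad
 \sv=\frac{\lhs^2}{4\pi m_s^2}\left[\frac{K_1(x)}{K_2(x)}\right]^2,\qquad x\equiv\frac{m_s}{T}\,.
\end{equation}

The general results require only that the coupling factorizes,
\begin{equation}\label{eq:fact}
 \sv=\kappa\,\hat\sigma(T)\,,
\end{equation}
with $\hat\sigma$ positive, bounded and independent of $\kappa$. It may contain resonances, thresholds or higher partial waves. In the SSDM, $\kappa\propto\lhs^2$.

\subsection{Cosmology During Reheating}\label{sec:cosmo}
An inflaton oscillating in $V\propto\phi^n$, $n\ge2$, has equation of state $\omega=(n-2)/(n+2)$. Its width scales as $\Gamma_\phi\propto\rho_\phi^{\,q}$, with $q=(n-2)/(2n)$ for fermionic decays and $q=-(n-2)/(2n)$ for scalar decays~\cite{GKMO,BX}. With dots denoting $d/d\ln a$ and $\gamma\equiv(1+\omega)\Gamma_\phi/H$, the background obeys
\begin{equation}\label{eq:bg}
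 \dot\rho_\phi=-[3(1+\omega)+\gamma]\,\rho_\phi\,,\qquad
 \dot\rho_R+4\rho_R=J\equiv\gamma\rho_\phi\,,\qquad
 H^2=\frac{\rho_\phi+\rho_R}{3M_P^2}\,,
\end{equation}
with $\rho_R=0$ initially. The temperature rises to a maximum $\Tmax$ and then falls. We keep the number $g_\star$ of relativistic degrees of freedom constant unless stated otherwise.

Well below $\Tmax$, the solution is commonly approximated by power laws,
\begin{equation}\label{eq:pl}
 T\propto a^{-\alpha},\quad H\propto a^{-3(1+\omega)/2}\quad(T>\Trh),\qquad
 T\propto a^{-1},\quad H\propto a^{-2}\quad(T<\Trh),
\end{equation}
joined continuously at $\Trh$. Here $\alpha=\frac{3}{2(n+2)}$ for scalars and $\alpha=\frac{3(n-1)}{2(n+2)}$ for fermions with $n<7$.

We now show that \emph{the comoving equilibrium number $\Neq\equiv a^3n_\text{eq}$ increases strictly up to a single peak and then decreases strictly}, the rising part possibly being absent. This holds for Eq.~\eqref{eq:pl}. It also holds for the exact solution of Eq.~\eqref{eq:bg} with scalar decays and any $n$, and with fermionic decays and $n=2$ or $4$ (for $n=4$ we assume $\Gamma_\phi<3H$ initially). These cases include all those of Ref.~\cite{SBJL}.

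The first step is that $\ln T$ is concave in $\ln a$, which is evident for Eq.~\eqref{eq:pl}. For Eq.~\eqref{eq:bg}, let $r$ be the radiation fraction and $\epsilon\equiv-\dot H/H=\frac32(1+\omega)+\frac12(1-3\omega)r\ge\frac32$. Then
\begin{equation}
 \dot r=(1-r)[\gamma-(1-3\omega)r]\,,\qquad
 \dot\gamma=\gamma\,[\epsilon-3q(1+\omega)-q\gamma]\,,\qquad
 \frac{d^2\ln J}{(d\ln a)^2}=\dot\epsilon-(1+q)\dot\gamma\,.
\end{equation}
The first relation gives $\dot\epsilon\le\gamma/2$. For $-1/2<q\le0$ the second gives $(1+q)\dot\gamma>3\gamma/4$, so $\ln J$ is concave. For fermions with $n=4$ one has $\dot\epsilon=0$ and $\dot\gamma=\gamma(1-\gamma/4)>0$, with the same conclusion. As a function of $\ln a$, $\rho_R$ is the convolution of $J$ with a one-sided exponential. Convolution preserves log-concavity~\cite{Prekopa}, so $\ln T$ is concave.

The second step uses
\begin{equation}
 \frac{d\ln\Neq}{d\ln a}=3+\frac{d\ln T}{d\ln a}\left[3+x\,\frac{K_1(x)}{K_2(x)}\right].
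\end{equation}
This is positive while $T$ rises. Once $T$ falls it decreases strictly, because $K_1/K_2=\langle m_s/E\rangle$ grows with $x$. It therefore changes sign at most once, as claimed.

\section{Dark Matter Genesis}\label{sec:DM}
The DM number density obeys $dn_s/dt+3Hn_s=-\sv(n_s^2-n_\text{eq}^2)$. As in Ref.~\cite{SBJL}, we assume kinetic equilibrium, a vanishing initial abundance and no direct production from the inflaton. In terms of $N\equiv a^3n_s$ and the time variable $\tau\equiv\int\hat\sigma\,a^{-3}dt$,
\begin{equation}\label{eq:ric}
 N'=\kappa\,(\Neq^2-N^2)\,,\qquad N(0)=0\,,
\end{equation}
where primes denote $d/d\tau$. Since $a^{-3}\propto t^{-3/2}$ after reheating, $t\to\infty$ corresponds to a finite value $\tau=L$. The function $\Neq$ is continuous, positive on $(0,L)$ and zero at $L$.

The background does not depend on $\kappa$, so the relic density is proportional to $N_\infty(\kappa)\equiv N(L)$. We call $\Nobs$ the value that gives $\Omega h^2=0.12$, and define
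\begin{equation}
 N_*\equiv\max_\kappa N_\infty(\kappa)=N_\infty(\kappa_*)\,,\qquad R\equiv N_*/\Nobs\,.
\end{equation}

\subsection{Relic Abundance at Arbitrary Coupling}
The probability that a particle present at $\tau$ never annihilates is
\begin{equation}
 \psi(\tau)=\exp\left(-\kappa\int_\tau^LN\,d\tau'\right).
\end{equation}
Let $D\equiv\kappa\,\partial_\kappa N$. Equation~\eqref{eq:ric} and its $\kappa$ derivative give
\begin{equation}\label{eq:ids}
 (\psi N)'=\kappa\Neq^2\psi\,,\qquad
 (\psi^2N)'=\kappa\psi^2(\Neq^2+N^2)\,,\qquad
 (\psi^2D)'=\kappa\psi^2(\Neq^2-N^2)\,.
\end{equation}
Integrating the first identity, and then the sum of the other two, we find
\begin{equation}\label{eq:p}
 N_\infty=\kappa\int_0^L\Neq^2\psi\,d\tau\,,\qquad
 \frac{d\ln N_\infty}{d\ln\kappa}=2p-1\,,\qquad
 p\equiv\frac{\int_0^L\Neq^2\psi^2\,d\tau}{\int_0^L\Neq^2\psi\,d\tau}\,.
\end{equation}
DM is created in pairs, and in the Boltzmann description the two members annihilate independently. Thus $p$ is the fraction of relic particles whose birth partner has also survived. Pure freeze-in has $p\to1$, and \emph{the abundance is stationary exactly at $p=1/2$}. We call a solution FIMP-like if $p>1/2$ and WIMP-like if $p<1/2$. Unlike a comparison of rates, this criterion contains no arbitrary constant.

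Next, for any trial function $\chi(\tau)$, Eq.~\eqref{eq:ric} implies
\[
 \chi'^2/\kappa+\kappa\Neq^2\chi^2=(N\chi^2)'+(\chi'-\kappa N\chi)^2/\kappa\,.
\]
The abundance therefore obeys a minimum principle,
\begin{equation}\label{eq:var}
 N_\infty(\kappa)=\min_{\chi(L)=1}\int_0^L\left[\frac{\chi'^2}{\kappa}+\kappa\,\Neq^2\chi^2\right]d\tau\,,
\end{equation}
attained at $\chi=\psi$. Written as an integral over $t$, the two terms are proportional to $1/\sv$ and $\sv$. Hence, if a cross section stays within a factor $e^{\pm\delta}$ of the form~\eqref{eq:fact}, the abundance also changes by at most $e^{\pm\delta}$.

It is useful to introduce the production and annihilation still to come at time $\tau$,
\begin{equation}
 \cP(\tau)\equiv\int_\tau^L\Neq^2\,d\tau'\,,\qquad
 \cA(\tau)\equiv L-\tau\,,\qquad
 \cQ(\tau)\equiv\int_\tau^L\Neq^2\,\cA\,d\tau'\le\cP\cA\,.
\end{equation}
A trial function that vanishes up to $\tau$ and is linear afterwards gives $N_\infty\le\kappa\cP+1/(\kappa\cA)$. For large $\kappa$, choose $\tau$ such that $\kappa^2\cP\cA=1$. The bound becomes $2\sqrt{\cP/\cA}$, which tends to zero because $\tau\to L$ and $\Neq(L)=0$. Also $N_\infty\le\kappa\cP(0)$. The abundance thus vanishes at both ends of the coupling range, and $N_*$ exists.

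Finally, $\psi$ solves the string equation $\psi''=\kappa^2\Neq^2\psi$, with $\psi'(0)=0$ and $\psi(L)=1$. Consider the modes $-u_j''=\kappa_j^2\Neq^2u_j$, with $u_j'(0)=u_j(L)=0$, which form an orthonormal basis for the weight $\Neq^2$. Set $c_j\equiv\int\Neq^2u_j\,d\tau$. Integration by parts gives $(\kappa^2+\kappa_j^2)\int\Neq^2\psi u_j\,d\tau=-u_j'(L)=\kappa_j^2c_j$. Applying Parseval's identity to Eq.~\eqref{eq:p},
\begin{equation}\label{eq:spec}
 N_\infty(\kappa)=\sum_j\frac{c_j^2\,\kappa}{1+\kappa^2/\kappa_j^2}
 =\sum_j\frac{c_j^2\,\kappa_j}{2\cosh\ln(\kappa/\kappa_j)}\,.
\end{equation}
In any cosmology, the abundance is a positive superposition of copies of one curve.

This limits how narrow the peak can be. With $z=\kappa/\kappa_*$ and $p_j=\kappa_j^2/(\kappa_j^2+\kappa_*^2)$, the $j$-th term equals its value at $\kappa_*$ divided by $p_j/z+(1-p_j)z$. Stationarity at $z=1$ means that the $p_j$, weighted by these values, average to $1/2$. Jensen's inequality then gives
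\begin{equation}\label{eq:sech}
 N_\infty(\kappa)\ge\frac{N_*}{\cosh\ln(\kappa/\kappa_*)}\,.
\end{equation}

\subsection{Number of Solutions}\label{sec:number}
A sum like Eq.~\eqref{eq:spec} can have several peaks. The following result excludes this for the backgrounds of Section~\ref{sec:cosmo}.

\medskip\noindent\textbf{Result 1.} \emph{Let $c>0$, and suppose that $\Neq>c$ on an interval $(\tau_a,\tau_b)$ and $\Neq<c$ outside its closure. Then $N_\infty(\kappa)=c$ has exactly two solutions if $N_*>c$, one if $N_*=c$, and none if $N_*<c$. In the first case, the smaller coupling is FIMP-like and the larger is WIMP-like. If $\Neq$ has a single peak, $N_\infty$ has exactly one stationary point, and it is a nondegenerate maximum.}
\medskip

The proof has three steps. First, we determine how a trajectory can cross the level $c$. With $\mu\equiv\exp[\kappa\int_0^\tau(N+c)\,d\tau']$, Eq.~\eqref{eq:ric} gives
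\begin{equation}\label{eq:mu}
 [\mu\,(N-c)]'=\kappa\,\mu\,(\Neq^2-c^2)\,.
\end{equation}
So $\mu(N-c)$ starts negative, decreases until $\tau_a$, increases until $\tau_b$, and then decreases again, strictly in each stage. If $N(\tau_b)=c$, then $N\le c$ at all earlier times. If $N(\tau_1)=c$ for some $\tau_1>\tau_b$, then $N-c$ is first negative and then positive on $[0,\tau_1)$.

Second, we follow the derivatives with respect to the coupling. With $E\equiv\kappa^2\partial_\kappa^2N$, differentiating Eq.~\eqref{eq:ric} gives
\begin{equation}
 D'=N'-2\kappa ND\,,\qquad E'=-2\kappa\,(2ND+D^2+NE)\,.
\end{equation}
The combinations $U\equiv D-N+c$ and $W\equiv E-2U$ start at $U(0)=c$ and $W(0)=-2c$. They obey
\begin{equation}\label{eq:UW}
 (\psi^2U)'=2\kappa\,\psi^2N\,(c-N)\,,\qquad
 (\psi^2W)'=-2\kappa\,\psi^2\,(D^2+2NU)\,,
\end{equation}
in which neither $\Neq$ nor $\hat\sigma$ appears. Since $U=D$ whenever $N=c$, two facts follow.
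\begin{itemize}
\item[(a)] If $N(\tau_b)=c$, then $\partial_\kappa N(\tau_b)>0$. Indeed, $\psi^2U$ starts positive and does not decrease on $[0,\tau_b]$.
\item[(b)] If $N(\tau_1)=c$ and $\partial_\kappa N(\tau_1)=0$ for some $\tau_1\in(\tau_b,L]$, then $\partial_\kappa^2N(\tau_1)<0$. Indeed, $\psi^2U$ starts positive, increases, and then decreases to zero at $\tau_1$, so $U\ge0$ throughout. Hence $\psi^2W$ does not increase, and $E(\tau_1)=W(\tau_1)<0$.
\end{itemize}

Third, we exclude a dip. Suppose that $\kappa_1<\kappa_0<\kappa_2$, with $N_\infty(\kappa_{1,2})\ge c\ge N_\infty(\kappa_0)$. By Eq.~\eqref{eq:mu}, $N(\tau,\kappa_{1,2})>c$ for $\tau_b\le\tau<L$. By (a), $N(\tau_b,\kappa)$ can cross $c$ only upwards as $\kappa$ grows, so it exceeds $c$ on all of $[\kappa_1,\kappa_2]$. Let $\tau_1\in(\tau_b,L]$ be the first time at which the minimum of $N$ over this interval equals $c$. If $\tau_1<L$, the minimum is not at an endpoint. If $\tau_1=L$, it is attained at $\kappa_0$. In both cases there is an interior point with $N=c$, $\partial_\kappa N=0$ and $\partial_\kappa^2N\ge0$, contradicting (b).

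The set where $N_\infty\ge c$ is therefore empty, a point, or a closed interval with $N_\infty>c$ inside. Since $N_\infty$ vanishes for $\kappa\to0$ and $\kappa\to\infty$, this gives the stated count. The slope cannot vanish at an endpoint of the interval, because (b) would make that point a local maximum. Hence $p>1/2$ at the left endpoint and $p<1/2$ at the right one. Finally, Eq.~\eqref{eq:mu} with $c=\max\Neq$ shows that $N_\infty<\max\Neq$. If $\Neq$ has a single peak, the hypothesis thus holds at every level reached by $N_\infty$. By (b), every stationary point is then a nondegenerate maximum, so there is only one. This completes the proof.

\medskip
To count the solutions, the hypothesis is needed only at $c=\Nobs$. Oscillations of $\Neq$ away from this level, such as those caused by a varying $g_\star$, do not matter. The hypothesis cannot be dropped, however. Take $\Neq^2$ to consist of two short bursts of areas $1$ and $\varepsilon$, followed by intervals of lengths $1$ and $\varepsilon$, respectively. A burst of area $P$ adds $\kappa P$ to $N$, and an interval of length $A$ adds $\kappa A$ to $1/N$, so
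\begin{equation}
 \frac1{N_\infty}=\kappa\varepsilon+\left[\kappa\varepsilon+\frac{\kappa}{1+\kappa^2}\right]^{-1}.
\end{equation}
As $\varepsilon\to0$, $N_\infty\to1/2$ at $\kappa=1$ and at $\kappa=1/\varepsilon$, whereas $N_\infty\to0$ at $\kappa=\varepsilon^{-1/2}$. The level $c=1/4$ then has at least four solutions.

When there are two solutions $\kappa_-<\kappa_+$, Eq.~\eqref{eq:sech} bounds their separation. For $\kappa\propto\lambda^2$,
\begin{equation}\label{eq:gap}
 \frac{\lambda_\text{WIMP}}{\lambda_\text{FIMP}}\ge R+\sqrt{R^2-1}\,,
\end{equation}
with equality in the limit of a single burst. Because the maximum is nondegenerate, the two solutions join as a square root when $R\to1$,
\begin{equation}\label{eq:fold}
 \ln\frac{\kappa_\pm}{\kappa_*}\simeq\pm\sqrt{\frac{2\ln R}{C}}\,,\qquad
 C\equiv-\left.\frac{d^2\ln N_\infty}{(d\ln\kappa)^2}\right|_{\kappa_*}\in(0,1]\,.
\end{equation}
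This is the smooth transition seen in Ref.~\cite{SBJL}.

\subsection{Maximal Abundance}
It remains to determine $R$. This can be done without solving Eq.~\eqref{eq:ric}, and without any assumption on the shape of $\Neq$.

\medskip\noindent\textbf{Result 2.} \emph{Let $B^2\equiv\sup_\tau\cP/\cA$. For any expansion history and any $\hat\sigma(T)$,}
\begin{equation}\label{eq:B}
 \frac B2\;\le\;\sup_\tau\frac{\cP}{2\sqrt{\cQ}}\;\le\;N_*\;\le\;B\,.
\end{equation}
\emph{Neither of the constants $1/2$ and $1$ can be improved.}
\medskip

For the lower bound, Eq.~\eqref{eq:ids} shows that $\psi N$ increases. Thus $\psi'=\kappa N\psi\le\kappa N_\infty$, and so $\psi\ge1-\kappa N_\infty\cA$. Inserting this in Eq.~\eqref{eq:p}, and keeping only times later than $\tau$, gives $N_\infty\ge\kappa\cP-\kappa^2N_\infty\cQ$. That is,
\begin{equation}\label{eq:low}
 N_\infty(\kappa)\ge\frac{\kappa\,\cP(\tau)}{1+\kappa^2\cQ(\tau)}\qquad\text{for every }\tau\,.
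\end{equation}
The right-hand side equals $\cP/(2\sqrt\cQ)\ge\frac12\sqrt{\cP/\cA}$ at $\kappa=\cQ^{-1/2}$.

For the upper bound, take $\chi=e^{-\kappa B\cA}$ in Eq.~\eqref{eq:var}. Since $\chi$ increases and $\cP\le B^2\cA$, integrating by parts twice gives
\begin{equation}
 \int_0^L\Neq^2\chi^2\,d\tau=\cP(0)\chi^2(0)+\int_0^L\cP\,(\chi^2)'\,d\tau\le B^2\int_0^L\chi^2\,d\tau\,.
\end{equation}
Hence $N_\infty\le2\kappa B^2\int_0^L\chi^2\,d\tau<B$ for every $\kappa$.

A single short burst has $N_\infty=\kappa\cP/(1+\kappa^2\cP\cA)$, which gives $N_*=B/2$. If instead $\Neq$ is constant until just before $L$, then $N_\infty\to B\tanh(\kappa BL)$ and $N_*\to B$. Both constants are therefore optimal.

\medskip
No coupling can produce the observed abundance if $B<\Nobs$, and some coupling does if $B\ge2\Nobs$. The sudden freeze-out estimate of Ref.~\cite{BDL} corresponds to replacing $N_*$ by $\max\Neq\ge B$. It is thus always an upper bound, but the burst example shows that it can exceed $N_*$ by an arbitrarily large factor.

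Result~2 also shows that a finite $\Tmax$ always closes the relic-density contour. At fixed background $aT$ is bounded, and $\Neq=(aT)^3x^2K_2(x)/(2\pi^2)$ with $x\ge m_s/\Tmax$. Since $\Nobs\propto1/m_s$, it follows that $R\to0$ as $m_s\to\infty$. Suppose that $\Neq$ has a single peak and that $\hat\sigma$ depends continuously on $m_s$. Two solutions present at one mass then continue up to a larger mass $m_*$ with $R=1$, where they merge as in Eq.~\eqref{eq:fold}.

\subsection{From WIMPs to FIMPs in the Singlet Scalar Model}
We now use Eq.~\eqref{eq:sv} and the background~\eqref{eq:pl}, started at $\Tmax$, in the range $50\,\Trh\le m_s\le\Tmax$. Define
\begin{equation}
 b\equiv\frac3\alpha\,,\qquad h\equiv\frac{3(1+\omega)}{2\alpha}\,,\qquad \nu\equiv b-h>0\,,\qquad k\equiv b+h-4\,.
\end{equation}
We set $a=1$ at $T=m_s$ and measure $N$ in units of $m_s^3/(2\pi^2)$. For $x<\xrh\equiv m_s/\Trh$, Eq.~\eqref{eq:ric} holds with
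\begin{equation}\label{eq:scaled}
 \Neq=x^{b-1}K_2\,,\qquad
 d\tau=x^{-\nu-1}\,\frac{K_1^2}{K_2^2}\,dx\,,\qquad
 \kappa=\frac{\lhs^2\,m_s}{8\pi^3\alpha\,H(m_s)}\,,
\end{equation}
where $H(m_s)=\frac\pi3\sqrt{g_\star/10}\;\xrh^h\,\Trh^2/M_P$. The final yield is $Y_0=45N_\infty\,\xrh^{3-b}/(4\pi^4g_\star)$, and observations require $m_sY_0=4.3\times10^{-10}$~GeV. For $g_\star=106.75$,
\begin{equation}\label{eq:R}
 R=2.516\times10^9\,N_*\;\frac{\Trh}{\text{TeV}}\left(\frac{\Trh}{m_s}\right)^{3/\alpha-4}.
\end{equation}

By Eq.~\eqref{eq:B}, $N_*$ lies between two positive constants that do not depend on $m_s$, $\Trh$ or $\Tmax$. One can take $\max x^{b-1}K_2$ as the upper one, and evaluate $\cP$ and $\cA$ at $x=1$ for the lower one. The scaling in Eq.~\eqref{eq:R}, which also appears in the estimate of Ref.~\cite{BDL}, is therefore a two-sided property of the exact solution. Table~\ref{tab} gives sharper constants, derived in Appendix~\ref{app}.

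\begin{table}[h]
\centering
\begin{tabular}{lccccl}
\hline
Reheating & $\alpha$ & $h$ & $\nu$ & $k$ & Maximal abundance\\
\hline
$n=2$ & $3/8$ & $4$ & $4$ & $8$ & $278<N_*<451$\\
$n=4$, scalars & $1/4$ & $8$ & $4$ & $16$ & $1.22\times10^6<N_*<1.94\times10^6$\\
$n=4$, fermions & $3/4$ & $8/3$ & $4/3$ & $8/3$ & $N_*>0.34$\\
\hline
\end{tabular}
\caption{Bounds on the maximal abundance for the three scenarios of Ref.~\cite{SBJL}.}
\label{tab}
\end{table}

Dilution drives $R$ to zero at large mass if and only if $\alpha<3/4$. This covers scalar decays for every $n$, and fermionic decays for $n<4$. Setting $R=1$ locates the transition:
\begin{align}
 0.91~\text{PeV}&<m_*\left(\text{TeV}/\Trh\right)^{5/4}<1.04~\text{PeV} &&(n=2)\,,\label{eq:m2}\\
 86~\text{TeV}&<m_*\left(\text{TeV}/\Trh\right)^{9/8}<92~\text{TeV} &&(n=4,\text{ scalars})\,.\label{eq:m4}
\end{align}
Below these intervals there is exactly one FIMP and one WIMP solution. Above them, no value of $\lhs$ produces enough DM. The coupling at the transition is less tightly bracketed, because the maximum is broad. For $n=2$, Appendix~\ref{app} gives $3.7<\kappa_*<75$, so that with $M_P=2.4\times10^{18}$~GeV
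\begin{equation}
 0.019<\lhs^*\left(\text{TeV}/\Trh\right)^{7/8}<0.11\,.
\end{equation}
These numbers assume $\Trh$ above the electroweak scale and a perturbative coupling. They refer to $\Trh$ as defined by Eq.~\eqref{eq:pl}, which differs from other definitions by a factor of order one.

The fermionic $n=4$ case lies exactly at the threshold $\alpha=3/4$. The mass drops out of Eq.~\eqref{eq:R}, leaving $R>8\times10^5\,\Trh/\text{GeV}$. By Eq.~\eqref{eq:gap}, the two couplings then differ by at least this factor throughout the mass range considered. This explains why Ref.~\cite{SBJL} found no transition in this case. The two solutions do join, but only at $m_s>\Tmax$, in the Boltzmann-suppressed regime of Ref.~\cite{CCL}. The coupling required there need not be perturbative.

The lower bound on the maximal mass largely survives without kinetic equilibrium. For an arbitrary dilute momentum distribution the production term is unchanged, and $\sigma v\le\lhs^2/(4\pi m_s^2)$. The abundance is thus at least that of Eq.~\eqref{eq:ric} with the same $\Neq^2\,d\tau$ and with $d\tau=x^{-\nu-1}dx$. For $n=2$, Eq.~\eqref{eq:low} then gives $N_*>230$. The observed abundance can therefore still be reached up to $0.87~\text{PeV}\,(\Trh/\text{TeV})^{5/4}$.

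\section{Conclusions}\label{sec:concl}
Freeze-in and freeze-out are two limits of one Boltzmann equation, and low reheating temperatures make the region between them relevant for DM. We have described this region without relying on either limit.

If the comoving equilibrium number has a single peak, the relic abundance has a single maximum as a function of the coupling. We proved this condition for the reheating scenarios of Ref.~\cite{SBJL}, at constant $g_\star$. There is then at most one FIMP and one WIMP solution, whatever the temperature dependence of the cross section. They meet when half of the relic particles retain their birth partner. For any expansion history, the maximal abundance lies between $B/2$ and $B$.

In the SSDM, dilution joins the two solutions only for $\alpha<3/4$, at the masses in Eqs.~\eqref{eq:m2} and~\eqref{eq:m4} for the two standard cases. A finite maximal temperature joins them in the remaining case as well.

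The general results concern a single species described by its number density, with a cross section that factorizes in the coupling. Small violations of factorization change the abundance by a controlled amount, but we have not shown that they preserve the number of solutions. Direct production from the inflaton lies outside the analysis, and so does the loss of kinetic equilibrium, apart from the lower bound given above.

\appendix
\section{Bounds on the Constants}\label{app}
We use the representation $K_\mu(x)=\sqrt{\pi/2x}\;e^{-x}\langle(1+t/2x)^{\mu-1/2}\rangle$, where $t$ has a gamma distribution of shape $\mu+1/2$. For $K_1$, the inequalities of Minkowski and Jensen give
\begin{equation}\label{eq:K1}
 1+\frac{2}{\pi x}\le\frac{2x}{\pi}\,e^{2x}K_1^2\le1+\frac{3}{4x}\,.
\end{equation}
Jensen's inequality for $K_0$ then gives $K_0/K_1\ge[(1+\frac1{4x})(1+\frac3{4x})]^{-1/2}\ge1-\frac1{2x}$. Together with $K_0<K_1$ and $K_2=K_0+2K_1/x$, this yields
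\begin{equation}\label{eq:K2}
 1+\frac{3}{2x}\le\frac{K_2}{K_1}\le1+\frac2x\,.
\end{equation}

We extend Eq.~\eqref{eq:scaled} to $x=\infty$. The actual evolution after $\xrh$ changes $\cA$ by at most $\alpha\,\xrh^{-\nu}$, and $\cP$ by an amount suppressed by $e^{-2\xrh}$. The rounding of our final bounds allows for this when $\xrh\ge50$. Define
\begin{equation}
 G_j(x)\equiv\int_x^\infty y^je^{-2y}\,dy=\frac{j!}{2^{j+1}}\,e^{-2x}\sum_{i=0}^j\frac{(2x)^i}{i!}\,.
\end{equation}
Since $\Neq^2\,d\tau=x^{k+1}K_1^2\,dx$, for $k=8$ and $16$ we have
\begin{equation}\label{eq:Pb}
 \frac\pi2G_k+G_{k-1}\le\cP\le\frac\pi2\left(G_k+\frac34G_{k-1}\right).
\end{equation}
Both cases have $\nu=4$, for which
\begin{equation}\label{eq:Ab}
 \frac{1}{4x^2(x+8/5)^2}\le\cA\le\frac{1}{4x^3(x+12/5)}\,.
\end{equation}
The left inequality is Jensen's for $(1+2/y)^{-2}$, as $1/y$ has mean $4/(5x)$ under the weight $y^{-5}$. The right one follows by comparing derivatives, using $(x+9/5)(x+3/2)^2\ge x(x+12/5)^2$. Since $(y+3/4)/(y+12/5)$ is concave,
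\begin{equation}\label{eq:Qb}
 \cQ\le\frac\pi8\,G_{k-4}\,\frac{\bar y+3/4}{\bar y+12/5}\,,\qquad\bar y\equiv\frac{G_{k-3}}{G_{k-4}}\,.
\end{equation}

For the lower bounds on $N_*$, we evaluate Eqs.~\eqref{eq:Pb} and~\eqref{eq:Qb} at a point $x_0$ and use Eq.~\eqref{eq:B}. For the upper bounds, $\cP/\cA\le Z(x)\equiv2\pi x^2(x+8/5)^2(G_k+\frac34G_{k-1})$. The function $Z$ is log-concave, because the tail integral of a log-concave function is log-concave. If its logarithmic slope $\zeta$ at $x_1$ is positive and $Z(x_1+\frac12)<Z(x_1)$, then $B^2\le Z(x_1)\,e^{\zeta/2}$. The values are
\begin{center}
\begin{tabular}{c|ccc|cccc}
\hline
$k$ & $x_0$ & $\cP\ge$ & $\cQ\le$ & $x_1$ & $Z(x_1)$ & $\zeta$ & $Z(x_1+\frac12)$\\
\hline
$8$ & $4.5$ & $62.7$ & $0.01271$ & $5$ & $2.016\times10^5$ & $0.011$ & $1.953\times10^5$\\
$16$ & $8$ & $1.512\times10^8$ & $3806$ & $8.5$ & $3.715\times10^{12}$ & $0.016$ & $3.669\times10^{12}$\\
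\hline
\end{tabular}
\end{center}
and they give the first two rows of Table~\ref{tab}. For the third row, at $x=1$ one has $\cP\ge\frac\pi2G_2+G_1>0.367$ and $\cA\le3/4$, so $N_*>0.34$. Without kinetic equilibrium, for $n=2$, we use $\cA=1/(4x^4)$. Then $\cQ\le\frac\pi8(G_4+\frac34G_3)<0.01854$ at $x_0=4.5$, so $N_*>230$.

Finally, we bracket $\kappa_*$ for $n=2$. The Cauchy--Schwarz inequality in Eq.~\eqref{eq:p} gives $p\ge N_\infty/[\kappa\cP(0)]$, where $\cP(0)<147$ is the total production. At $p=1/2$ this implies $\kappa_*>3.7$. For the upper limit, take $\chi=1-(7/x)^3$ for $x>7$, and zero before. Equations~\eqref{eq:var}, \eqref{eq:K1} and~\eqref{eq:K2} give
\begin{align}
 N_\infty&\le\frac{9\cdot7^6}{\kappa}\int_7^\infty\frac{(x+2)^2}{x^5}\,dx
 +\frac{\pi\kappa}{2}\int_7^\infty x^7\left(x+\tfrac34\right)e^{-2x}\chi^2\,dx\nonumber\\
 &<\frac{15362}{\kappa}+0.912\,\kappa\,.
\end{align}
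Thus $N_\infty(75)<278$, whereas Eq.~\eqref{eq:low} gives $N_\infty>278$ at $\kappa\simeq8.9$. Since the maximum is the only stationary point, $\kappa_*<75$.

\end{document}
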